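\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bt}{\mathbin{\bar\otimes}}
\newcommand{\op}{\mathit{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
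\DeclareMathOperator{\Ad}{Ad}

\title{Two-dualizable conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an irreducible conformal net has finite index as soon as its evaluation defect has an adjoint. Neither strong additivity nor positivity of the energy is assumed. This establishes, under a weaker dualizability hypothesis, a statement conjectured by Bartels, Douglas, and Henriques. We also prove that a net of factors with finite index is strongly additive. For nets of factors, $2$-dualizability, $3$-dualizability, and finiteness of the index are therefore equivalent.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Every complex algebra has a dual in the Morita $2$-category, but only the finite-dimensional semisimple algebras are $2$-dualizable. One dimension higher, every finite tensor category over $\CC$ is $2$-dualizable, but only the semisimple ones are $3$-dualizable~\cite{DSS}. In both cases the last layer of adjoints is a real restriction.

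Conformal nets are the objects of a $3$-dimensional theory built by Bartels, Douglas, and Henriques~\cite{BDH1,BDH3,BDH4}, whose higher morphisms are defects, sectors, and intertwiners. They proved in~\cite{BDH5} that a semisimple, strongly additive net is $3$-dualizable exactly when it has finite index, and they conjectured that $3$-dualizability forces finite index even without strong additivity~\cite[Scholium 2.31]{BDH5}. In this paper we show that $2$-dualizability already does so. For nets of factors, the last layer of adjoints is then no restriction at all.

\subsection*{Dualizability}
The dual of a conformal net $\cA$ is the opposite net $\cA^\op$. The evaluation defect $r$, from $\cA\otimes\cA^\op$ to the trivial net, applies $\cA$ to the double of the white part of a bicolored interval; the coevaluation defect is similar~\cite[Thm 2.17]{BDH5}. We call $\cA$ \emph{$2$-dualizable} if these two defects have ambidextrous adjoints. It is \emph{fully dualizable}, or $3$-dualizable, if moreover the unit and counit sectors of these adjunctions are dualizable.

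A $3$-category containing the nets of infinite index has not been constructed, and we do not construct one. As in~\cite[\S2.4]{BDH5}, an adjunction is understood directly, through its zigzag equations, with sectors composed by Connes fusion. We need only one of those equations. It is written out in Section~\ref{sec:adjoint}, where we also explain its meaning without strong additivity. Our use of it does not depend on which axioms are imposed on defects in that generality.

\subsection*{Finiteness}
Throughout, conformal nets are coordinate-free, and are not assumed to be strongly additive, semisimple, or of positive energy (Definition~\ref{def:net}). Cut the circle into consecutive intervals $I_1,\dots,I_4$. Following~\cite{BDH5}, the net $\cA$ is \emph{finite} if its vacuum sector is dualizable as a bimodule
\[
{}_{\cA(I_1)\bt\cA(I_3)}H_{(\cA(I_2)\bt\cA(I_4))^\op}.
\]
We say that $\cA$ is \emph{irreducible} if its vacuum sector is irreducible, and \emph{factorial} if every $\cA(I)$ is a factor. Every net is a countable direct sum of irreducible ones (Lemma~\ref{lem:sum}). Factorial nets are irreducible, and the converse holds for strongly additive nets and for positive-energy nets. A factorial net is finite if and only if its \emph{index}, the minimal index of $\cA(I_1)\vee\cA(I_3)\subset(\cA(I_2)\vee\cA(I_4))'$, is finite~\cite{BDHindex}.

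\subsection*{Statement of results}

\begin{introthm}[Finiteness of $2$-dualizable nets]\label{thmA}
If the evaluation defect of a conformal net $\cA$ has an adjoint, then every irreducible summand of $\cA$ is finite. If $\cA$ is fully dualizable, then there are only finitely many summands, and $\cA$ is finite.
\end{introthm}

\noindent This is Theorem~\ref{thm:main} below. It removes three hypotheses from~\cite[Thm 2.25]{BDH5}: dualizability of the counit sector, strong additivity, and semisimplicity. The first of these is the source of finiteness in~\cite{BDH5}, where the counit is identified with the above bimodule up to an invertible one. Here finiteness has to be produced from the zigzag equation.

The conjecture in~\cite{BDH5} also predicts strong additivity, by appeal to a theorem of Longo and Xu~\cite[Thm 5.3]{LX}. That theorem concerns positive-energy nets, a class which is not closed under duals. We prove it without that assumption, by a different method.

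\begin{introthm}[Strong additivity of finite nets]\label{thmB}
A factorial conformal net of finite index is strongly additive.
\end{introthm}

\noindent See Theorem~\ref{thm:SA}. Factoriality cannot be weakened to irreducibility (Remark~\ref{rem:example}). Combining these results with the dualizability theorem of~\cite{BDH5} gives a classification.

\begin{introthm}[Classification of $2$-dualizable nets]\label{thmC}
A factorial conformal net is $2$-dualizable if and only if it is fully dualizable, if and only if it has finite index. A countable direct sum of factorial nets is $2$-dualizable if and only if every summand has finite index, and is fully dualizable if and only if, in addition, the number of summands is finite.
\end{introthm}

\noindent This is contained in Theorem~\ref{thm:class}. It covers all the nets of~\cite{BDH1}, semisimple or not,\footnote{For strongly additive nets, the last assertion of Theorem~\ref{thmC} was announced in~\cite[Thm 2]{BDH0}.} and all the usual positive-energy conformal nets. One of the latter is thus $2$-dualizable precisely when it is completely rational in the sense of~\cite{KLM}. For example, the free boson net and the Virasoro nets with $c\ge1$ have infinitely many irreducible sectors (see~\cite[\S1]{LX}), so they are not $2$-dualizable. For $c>1$ the Virasoro nets are not strongly additive~\cite{BS}. For irreducible nets that are not factorial, we do not claim a converse to Theorem~\ref{thmA}.

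\subsection*{Conditional expectations}
For a union $E$ of two disjoint intervals, with complement $E'$, write $\hA(E)=\cA(E')'$. From an adjoint of $r$ we extract normal conditional expectations $\hA(E)\to\cA(E)$, compatible with shrinking $E$. For strongly additive nets one could finish by a classical argument: the inclusion $\cA(E)\subset\hA(E)$ is then irreducible, and an irreducible subfactor has finite index if both it and its commutant admit expectations~\cite{Kosaki}. (Related criteria, with hypotheses on all sectors, appear in~\cite{LX} and~\cite[Thm 3.33]{BDH1}. Unbounded expectations exist for every positive-energy net~\cite[\S4.3]{Weiner}.)

In general we know nothing about the relative commutant, and the expectations need not a priori be faithful. We first show that the supports of the expectations for $E$ and $E'$ cannot be orthogonal. Averaging one expectation against the other then gives a Pimsner--Popa inequality~\cite{PP}. Our averaging arguments are modeled on the usual proof of the uniqueness of Haar measure.

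\section{Conditional expectations from adjoints}

In this section we set up conformal nets without strong additivity, and convert an adjoint of the evaluation defect into a family of conditional expectations.

\subsection{Nets without strong additivity}

Intervals are compact and oriented. For $a,b\in S^1$, the counterclockwise arc from $a$ to $b$ is $[a,b]$. We write $I\Subset K$ if $I$ lies in the interior of $K$, and $X'$ for the closure of $S^1\setminus X$. The upper and lower half circles are $S^1_\top$ and $S^1_\bot$.

\begin{definition}\label{def:net}
A \emph{conformal net} is a functor $\cA$ from intervals to von Neumann algebras with separable predual, which sends orientation-preserving (reversing) embeddings to injective homomorphisms (antihomomorphisms). It is required to be continuous as in~\cite[\S1.1]{BDH1}; in particular, $\cA(f)(x)$ depends ultraweakly continuously on the embedding $f$. For subintervals $I,J$ of an interval $K$, we require:
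\begin{enumerate}[(i)]
\item \emph{Locality.} If $I$ and $J$ have disjoint interiors, then $\cA(I)$ and $\cA(J)$ commute.
\item \emph{Split property.} If $I$ and $J$ are disjoint, then multiplication extends to a normal homomorphism $\cA(I)\bt\cA(J)\to\cA(K)$.
\item \emph{Inner covariance.} If $g\in\Diff_+(K)$ is supported in the interior of $I$, then $\cA(g)=\Ad u$ for a unitary $u\in\cA(I)$.
\item \emph{Vacuum sector.} The actions of $\cA(S^1_\top)$ and $\cA(S^1_\bot)\cong\cA(S^1_\top)^\op$ on $H:=L^2(\cA(S^1_\top))$ extend to compatible normal actions of the algebras of all subintervals of $S^1$. Here the half circles are identified by complex conjugation. We fix such an extension.
\end{enumerate}
The net is \emph{strongly additive} if $\cA(K)=\cA(I)\vee\cA(J)$ whenever $K=I\cup J$.
\end{definition}

The strongly additive nets are exactly those of~\cite[Def 1.1]{BDH1}; see~\cite[\S1.2]{BDH1}. Any positive-energy diffeomorphism covariant net on $S^1$, extended to abstract intervals as in~\cite[\S4]{BDH1}, is a factorial conformal net. For these, (ii) is proved in~\cite{MTW}, and (iv) follows from the Bisognano--Wichmann theorem~\cite{GF}.

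We record the basic consequences of the axioms. By continuity, $\cA(K)$ is generated by the $\cA(I)$ with $I\Subset K$. Next, \emph{additivity} holds for overlapping intervals:
\[
\cA([0,3])=\cA([0,2])\vee\cA([1,3]).
\]
Indeed, by (iii), $\cA([0,3-\varepsilon])$ is conjugate to $\cA([0,2])$ by a unitary of $\cA([1,3])$.

Suppose that $g\in\Diff_+(S^1)$ is supported in the interior of $I$. Pick $K\Supset I$, and $u\in\cA(I)$ as in (iii). Every sufficiently short interval is contained in $K$ or is disjoint from $I$. So $u$ implements $g$ on the algebras of short intervals, and hence on those of all intervals. Such diffeomorphisms generate $\Diff_+(S^1)$. We thus obtain an action $\alpha$ of $\Diff_+(S^1)$ on $\bigvee_I\cA(I)\subset\bfB(H)$ by inner automorphisms. Transporting from $S^1_\top$, we see that every $\cA(I)$ acts faithfully on $H$, and that \emph{Haag duality} $\cA(I)'=\cA(I')$ holds. In particular
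\[
Z:=\textstyle\bigcap_I\cA(I)=\big(\bigvee_I\cA(I)\big)',
\]
and irreducibility means $Z=\CC$. If $\cA$ is strongly additive, then $Z=(\cA(I)\vee\cA(I'))'$ is the center of $\cA(I)$.

\begin{lemma}\label{lem:sum}
Every conformal net is a countable direct sum of irreducible nets, indexed by the minimal projections of $Z$.
\end{lemma}

\begin{proof}
The algebra $Z$ is central in each $\cA(I)$ and is fixed by $\alpha$. It is also fixed by the map $\cA(S^1_\bot)\to\cA(S^1_\top)$ induced by complex conjugation, because the left and right actions of a central element on $L^2$ agree. A projection of $Z$ therefore gives compatible central projections in the algebras of all abstract intervals, that is, a direct summand of $\cA$.

It remains to see that $Z$ is atomic. By the split property, multiplication $Z\bt Z\to Z$ is normal. Let $z$ be the unit of the diffuse part of $Z$. Along a suitable refining sequence of partitions $z=\sum e_k$, the projections $\sum e_k\otimes e_k$ decrease to $0$. Their images all equal $z$, so $z=0$.
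\end{proof}

A \emph{two-interval} is a union $E=K\cup L$ of two disjoint intervals of $S^1$. We put
\[
\cA(E):=\cA(K)\vee\cA(L)\ \subset\ \hA(E):=\cA(E')'.
\]
We write $E_0\le E$ if each component of $E$ contains one component of $E_0$. In that case $E'\le E_0'$ and $\hA(E_0)\subset\hA(E)$. A family of operators $z(X)$, indexed by intervals or by two-intervals, is \emph{covariant} under $g$ if $\alpha_g(z(X))=z(gX)$. The next lemma is our substitute for factoriality.

\begin{lemma}\label{lem:central}
Let $\cA$ be irreducible.
\begin{enumerate}[\rm(a)]
\item Let $O\subset S^1$ be an open arc, and for each interval $I\subset O$ let $z(I)$ be a self-adjoint central element of $\cA(I)$. If $z$ is increasing, and covariant under the diffeomorphisms compactly supported in $O$, then $z$ is a constant scalar.
\item For disjoint $K$ and $L$, the map $\cA(K)\bt\cA(L)\to\cA(K\cup L)$ is an isomorphism.
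\item An increasing, $\Diff_+(S^1)$-covariant family of central projections $e(E)\in\cA(E)$, indexed by two-intervals, is identically $0$ or identically $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an arbitrary interval $I$, define $z(I)\in\cA(I)$ by pulling back along an orientation-preserving embedding $I\to O$, and define $\tilde z(I)$ using an orientation-reversing one. By covariance, the choices do not matter. Both families are increasing and covariant. The left and right actions of a central element on $L^2$ agree, so $z(S^1_\top)=\tilde z(S^1_\bot)$ on $H$. Applying $\alpha$, we get $z(I)=\tilde z(I')$ for all $I\subset S^1$. Thus $z$ is decreasing as well as increasing. It is therefore constant, with value in $Z=\CC$.

(b) and (c). Consider any increasing covariant family of central projections $e(K,L)\in\cA(K)\bt\cA(L)$. For fixed $L$ and a normal state $\omega$ on $\cA(L)$, part (a) applies to $K\mapsto(\id\otimes\omega)(e(K,L))$, with $O=S^1\setminus L$. Hence $e(K,L)\in1\otimes\cA(L)$. By symmetry, $e(K,L)$ is a scalar. Applying this to the units of the kernels of the maps in (b) proves (b), and then (c) follows.
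\end{proof}

Conditional expectations will always be normal and unital, but not necessarily faithful. We use their Kraus decomposition in the following standard form.

\begin{lemma}\label{lem:kraus}
Let $N\subset M\subset\bfB(H)$ be von Neumann algebras, and let $\Psi:M\to\bfB(H)$ be a normal completely positive map that restricts to the identity of $N$. Then $\Psi(x)=\sum_iv_i^*xv_i$ for some $v_i\in N'$ with $\sum_iv_i^*v_i=1$.
\end{lemma}

\begin{proof}
The Stinespring module of $\Psi$ embeds in $H\otimes\ell^2$, so $\Psi(x)=v^*(x\otimes1)v$ for an isometry $v=(v_i):H\to H\otimes\ell^2$. For a unitary $u\in N$, the equation $v^*(u\otimes1)v=u$ forces $(u\otimes1)v=vu$.
\end{proof}

\subsection{The zigzag equation for the evaluation defect}\label{sec:adjoint}

An adjoint of $r$ consists of a defect $r^\vee$, a counit sector $R$ from $r\circledast r^\vee$ to the identity, and a unit sector $S$ from the identity to $r^\vee\circledast r$, satisfying two zigzag equations. The composite $P:=r^\vee\circledast r$ is a defect from the trivial net to itself, in other words a von Neumann algebra, and $S$ is a right $P$-module.

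The zigzag equation for $r$ is unpacked in the proof of~\cite[Thm 2.25]{BDH5}, with the following outcome. Cut $S^1$ into consecutive intervals $I,F_1,Y,F_2$. The counit $R$ is in particular a right module over $\cA(F_2\cup I\cup F_1)$, and the identity sector of $r$ is $H$. Their horizontal composite is
\[
\cR:=R\boxtimes_{\cA(F_1)\bt\cA(F_2)}H,
\]
which is the annulus in this picture:
\[
\begin{tikzpicture}[scale=.085]
\fill[gray!25] (0,0) circle (15);
\fill[white] (0,0) circle (6.5);
\draw (0,0) circle (15) (0,0) circle (6.5) (0,6.5)--(0,15) (0,-6.5)--(0,-15);
\node at (-10.7,0) {$R$}; \node at (10.7,0) {$H$}; \node at (-1,0) {$S$};
\node at (17.5,0) {$\scriptstyle I$}; \node at (-17.5,0) {$\scriptstyle\bar I$};
\node at (4.6,0) {$\scriptstyle Y$};
\node at (2.8,10.7) {$\scriptstyle F_1$}; \node at (2.8,-10.7) {$\scriptstyle F_2$};
\end{tikzpicture}
\]
Its outer boundary is the double $\Sigma=I\cup\bar I$, with $\cA(I)$ acting through $H$ and $\cA(\bar I)=\cA(I)^\op$ acting through $R$. The algebra $P$ acts along the inner boundary. Its image contains that of $\cA(Y)$ and commutes with the algebras of the outer boundary. The zigzag equation says that filling the hole with $S$ gives the vacuum sector of $\Sigma$:
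\begin{equation}\label{eq:zigzag}
S\boxtimes_P\cR\ \cong\ H_0(\Sigma).
\end{equation}
This is a unitary isomorphism, equivariant for $\cA(I)$, for $\cA(\bar I)$, and for the algebras $\cA(J\cup\bar J)$, where $J\subsetneq I$ is an interval adjacent to $F_1$ or $F_2$.

Under strong additivity, the action of $\cA(J\cup\bar J)$ on $\cR$ is determined by those of $\cA(J)$ and $\cA(\bar J)$. In general it is determined, as is usual for fusion of sectors, by naturality and by the rule that two vacuum sectors fuse to a vacuum sector. Say that $J$ is adjacent to $F_1$, and put $Q=\cA(J\cup F_1)$ and $T=\cA(F_2)$. By the split property, $R$ and $H$ are $Q\bt T$-modules. The space $\bar H\boxtimes_{\cA(F_1)}H\cong L^2(\cA(F_1'))$ is the vacuum sector of the double of $F_1'$. On it, $\cA(J\cup\bar J)$ commutes with both copies of $Q'=\cA((J\cup F_1)')$. Tensoring with $L^2T$ gives an action of $\cA(J\cup\bar J)$ on
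\[
\overline{(H\otimes L^2T)}\boxtimes_{\cA(F_1)\bt T}(H\otimes L^2T)
\]
that commutes with the $Q\bt T$-linear endomorphisms of both factors. Every $Q\bt T$-module is a summand of a multiple of $H\otimes L^2T$. The action therefore extends uniquely to a natural action on the fusion of any right module with any left module. All that we use of this construction is the following instance of naturality, which is immediate for strongly additive nets. For $x\in\hA(I\cup Y)$ and $J$ adjacent to $F_i$,
\begin{equation}\label{eq:natural}
[x,\cA(J\cup F_i)]=0\quad\Longrightarrow\quad[1\boxtimes x,\cA(J\cup\bar J)]=0\ \text{ on }\cR.
\end{equation}

\begin{definition}
A \emph{decoupling} for a pair $(I,Y)$ of disjoint intervals is a conditional expectation $\Phi:\hA(I\cup Y)\to\cA(I)$ such that $\Phi(\hA(I_0\cup Y))\subset\cA(I_0)$ for every $I_0\Subset I$.
\end{definition}

\begin{proposition}\label{prop:decoupling}
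If the evaluation defect of $\cA$ has an adjoint, then every irreducible summand of $\cA$ admits a decoupling.
\end{proposition}

\begin{proof}
The right $P$-module $S$ embeds in $\ell^2\otimes L^2P$, for a sufficiently large Hilbert space $\ell^2$. So \eqref{eq:zigzag} gives an isometry $V:H_0(\Sigma)\to\ell^2\otimes\cR$, equivariant for the algebras of the outer boundary. Set
\[
\Phi(x):=V^*\big(1\otimes(1\boxtimes x)\big)V,\qquad x\in\hA(I\cup Y).
\]
This map is normal and completely positive, and it is the identity on $\cA(I)$. Its values commute with $\cA(\bar I)$, so they lie in $\cA(I)$ by Haag duality on $\Sigma$.

Let $I_0\Subset I$, and let $J_i$ be the closure of the component of $I\setminus I_0$ adjacent to $F_i$. An element $x\in\hA(I_0\cup Y)$ commutes with $\cA(J_1\cup F_1)$ and $\cA(J_2\cup F_2)$. By \eqref{eq:natural}, $\Phi(x)$ commutes with $\cA(J_1\cup\bar J_1)$ and $\cA(J_2\cup\bar J_2)$, as well as with $\cA(\bar I)$. These three intervals overlap, and their union is the closure of $\Sigma\setminus I_0$. Additivity and Haag duality give $\Phi(x)\in\cA(I_0)$.

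Finally, $\Phi$ is linear over $Z\subset\cA(I)$, so it restricts to each summand of $\cA$.
\end{proof}

\subsection{A compatible family of expectations}

A decoupling retains the algebra of $I$ and discards that of $Y$. By using it in both directions, we can retain both.

\begin{proposition}\label{prop:family}
Let $\cA$ be an irreducible net that admits a decoupling. Then there are conditional expectations $\cE_E:\hA(E)\to\cA(E)$, one for each two-interval $E$, such that
\begin{equation}\label{eq:compatible}
\alpha_g\circ\cE_E=\cE_{gE}\circ\alpha_g
\qquad\text{and}\qquad
\cE_E|_{\hA(E_0)}=\cE_{E_0}
\end{equation}
for all $g\in\Diff_+(S^1)$ and all $E_0\le E$.
\end{proposition}

\begin{proof}
Let $\Phi$ be a decoupling for $(I,Y)$. It maps $\cA(Y)$ into $\cA(I_0)$ for every $I_0\Subset I$. By additivity and Haag duality, the algebras of two disjoint intervals intersect in $Z=\CC$. So $\Phi$ restricts to a normal state on $\cA(Y)$. Let $(\pi,\cK,\Omega)$ be its GNS representation. Then
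\begin{equation}\label{eq:faithful}
\pi\text{ is faithful on }\cA(Y_0)\text{ for every }Y_0\Subset Y.
\end{equation}
Indeed, diffeomorphisms supported in the interior of $Y$ are implemented in $\cA(Y)$, so Lemma~\ref{lem:central}(a) applies to the units of the kernels of these restrictions.

Write $\Phi(x)=\sum v_i^*xv_i$ with $v_i\in\cA(I)'$. The formula
\[
w(\xi\otimes\pi(b)\Omega):=(bv_i\xi)_i,\qquad b\in\cA(Y),
\]
defines an isometry $w:H\otimes\cK\to H\otimes\ell^2$. It intertwines $a\otimes\pi(b)$ with $ab\otimes1$, for $a\in\cA(I)$ and $b\in\cA(Y)$. Hence
\[
\cE:\hA(I\cup Y)\to\bfB(H\otimes\cK),\qquad\cE(x):=w^*(x\otimes1)w,
\]
is normal, unital, completely positive, and bilinear over both $\cA(I)$ and $\cA(Y)$. The matrix coefficient of $\cE(x)$ between $\pi(b)\Omega$ and $\pi(b')\Omega$ is $\Phi(b^*xb')$. Consequently
\begin{equation}\label{eq:oneside}
\cE(\hA(I_1\cup Y))\subset\cA(I_1)\bt\bfB(\cK)\quad\text{for every }I_1\Subset I.
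\end{equation}

Now let $I_0\Subset I_1\Subset I$ and $Y_0\Subset Y$. Transporting $\Phi$ by a diffeomorphism gives a decoupling $\Theta$ for the pair $(I',I_1)$. It restricts to a state $\theta$ on $\cA(I_1)$. By Lemma~\ref{lem:kraus}, $\Theta(x)=\sum u_i^*xu_i$ with $u_i\in\cA(I')'=\cA(I)$. For $x\in\hA(I_1\cup Y_0)$ we have $\Theta(x)\in\cA(Y_0)$, since $Y_0\Subset I'$. Using \eqref{eq:oneside} in the last step, we find
\[
1\otimes\pi(\Theta(x))=\cE(\Theta(x))
=\sum_i(u_i^*\otimes1)\cE(x)(u_i\otimes1)
=1\otimes(\theta\otimes\id)(\cE(x)).
\]
Apply this to $a^*xa'$, where $a,a'\in\cA(I_1)$ and $x\in\hA(I_0\cup Y_0)$. It shows that the slices of $\cE(x)\in\cA(I_0)\bt\bfB(\cK)$ by the functionals $\theta(a^*\cdot a')$ lie in $\pi(\cA(Y_0))$. These functionals separate the points of $\cA(I_0)$, by \eqref{eq:faithful} for $\Theta$. So $\cE(x)$ commutes with $1\otimes\pi(\cA(Y_0))'$, and the commutation theorem for tensor products gives
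\[
\cE(x)\in\cA(I_0)\bt\pi(\cA(Y_0))\cong\cA(I_0\cup Y_0).
\]
The isomorphism here comes from \eqref{eq:faithful} and Lemma~\ref{lem:central}(b).

We have obtained conditional expectations $\cE_{I_0,Y_0}:\hA(I_0\cup Y_0)\to\cA(I_0\cup Y_0)$ that are compatible with restriction. By bilinearity, they are covariant under the diffeomorphisms supported in the interior of $I\cup Y$. For an arbitrary pair $(K,L)$ of disjoint intervals, choose $g$ with $gK\Subset I$ and $gL\Subset Y$, and set
\[
\cE_{K,L}:=\alpha_g^{-1}\circ\cE_{gK,gL}\circ\alpha_g.
\]
Another choice $g_1$ agrees near $K\cup L$ with $hg$, for some $h$ supported in the interior of $I\cup Y$. Then $g_1^{-1}hg$ is implemented in $\cA((K\cup L)')$, and so acts trivially on $\hA(K\cup L)$. Thus $\cE_{K,L}$ does not depend on $g$. The expectations $\cE_{K\cup L}:=\frac12(\cE_{K,L}+\cE_{L,K})$ satisfy \eqref{eq:compatible}.
\end{proof}

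\section{A characterization of $2$-dualizable conformal nets}

\subsection{The supports of complementary expectations}

Fix an irreducible net with a family of expectations satisfying \eqref{eq:compatible}. Let $p(E)$ be the support of $\cE_E$, that is, the smallest projection $p\in\hA(E)$ with $\cE_E(p)=1$. It is nonzero. It commutes with $\cA(E')$, and also with $\cA(E)$, since $\cE_E$ is bilinear. By \eqref{eq:compatible}, the family $p$ is covariant and decreasing:
\begin{equation}\label{eq:decreasing}
E_0\le E\quad\Longrightarrow\quad p(E)\le p(E_0).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $I_1,\dots,I_4\subset S^1$ be intervals with disjoint interiors, in counterclockwise order, with $I_3=[b,y]$ and $I_4=[y,a]$ adjacent. If $p(I_1\cup I_3)$ and $p(I_2\cup I_4)$ are orthogonal, then so are $p(I_1\cup[b,s])$ and $p(I_2\cup[t,a])$, for all $s,t\in(b,a)$.
\end{lemma}

\begin{proof}
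Put $p_1=p(I_1\cup I_3)$, $p_2=p(I_2\cup I_4)$, and $K=[a,b]$. Choose $Y\Subset[b,a]$ with $y$ in its interior. Both $p_1$ and $p_2$ commute with $\cA(I_3)$ and $\cA(I_4)$, so both lie in $\hA(K\cup Y)$. Choose a normal state $\omega$ on $\cA(Y)$, and let
\[
x_i:=(\id\otimes\omega)\big(\cE_{K\cup Y}(p_i)\big)\in\cA(K).
\]
Since $p_1+p_2\le1$, we have $x_1+x_2\le1$.

Suppose first that $s$ lies strictly between $Y$ and $a$. Then $K^+:=[s,b]$ contains $K$ and is disjoint from $Y$. The projection $q=p(I_1\cup[b,s])$ commutes with $\cA([b,s])$, so it belongs to $\cA(K^+)$. Moreover $q\le p_1$, by \eqref{eq:decreasing}. Therefore
\[
q=\cE_{K^+\cup Y}(q)\le\cE_{K^+\cup Y}(p_1)=\cE_{K\cup Y}(p_1).
\]
Applying $\id\otimes\omega$ gives $p(I_1\cup[b,s])\le x_1$.

The diffeomorphisms supported in $(b,a)$ fix $x_1$, and they move $s$ to any point of $(b,a)$. So the last inequality holds for every $s\in(b,a)$. In the same way, $p(I_2\cup[t,a])\le x_2$ for every $t\in(b,a)$. These two projections have sum at most $1$, and are thus orthogonal.
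\end{proof}

\begin{proposition}\label{prop:supports}
For every two-interval $E$, we have $p(E)\,p(E')\ne0$.
\end{proposition}

\begin{proof}
Write $E=I_1\cup I_3$ and $E'=I_2\cup I_4$, and suppose that the product vanishes. Use Lemma~\ref{lem:gap} to open a gap between $I_3$ and $I_4$, and then use it again to open a gap between $I_1$ and $I_2$. This gives intervals $J_i\subset I_i$ such that $p(J_1\cup J_3)$ and $p(J_2\cup J_4)$ are orthogonal, and such that
\[
G:=(J_4\cup J_1)\cup(J_2\cup J_3)
\]
is a two-interval with the indicated components. But $J_1\cup J_3\le G$ and $J_2\cup J_4\le G$. By \eqref{eq:decreasing}, both projections dominate $p(G)\ne0$, a contradiction.
\end{proof}

\subsection{Two-dualizable nets are sums of finite nets}

We keep the same net and expectations. Maps are applied to matrices entry by entry.

\begin{proposition}\label{prop:PP}
There is a constant $\lambda>0$ such that $\cE_E(X)\ge\lambda X$ for every two-interval $E$, every $n$, and every positive $X\in M_n(\hA(E))$.
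\end{proposition}

\begin{proof}
Fix $E$, and let $F=E'=K\cup L$. Write $\cE_E(x)=\sum w_j^*xw_j$ with $w_j\in\cA(E)'=\hA(F)$. The range of $p(E)$ is the closed span of the spaces $\cA(F)w_jH$. If $\cE_F(w_jw_j^*)$ vanished for all $j$, then $p(F)w_j=0$ for all $j$. As $p(F)$ commutes with $\cA(F)$, this would give $p(F)p(E)=0$, contrary to Proposition~\ref{prop:supports}. So we can choose $w$ among the $w_j$ with
\[
d:=\cE_F(ww^*)\ne0.
\]

Choose $L^+\Supset L$ disjoint from $K$, and put $F_0=K\cup L^+$ and $E_0=F_0'\le E$. By \eqref{eq:compatible}, $\cE_F$ is a restriction of $\cE_{(L^+)'\cup L}$. Applying Lemma~\ref{lem:kraus} to the latter, we get
\[
d=\sum_iv_i^*ww^*v_i,\qquad v_i\in\cA(L^+),\qquad\sum_iv_i^*v_i=1.
\]
Both $d$ and the $v_i$ lie in $\cA(F_0)$, so they commute with $\hA(E_0)$.

Let $x_1,\dots,x_n\in\hA(E_0)$, let $X=(x_k^*x_l)_{k,l}$, and let $D=\cE_{E_0}(X)=\cE_E(X)$. The entries of $D$ lie in $\cA(E_0)$, so $D$ commutes with $w$ and with the $v_i$. For $\eta\in H^n$,
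\[
\Big\|\sum_kx_kww^*\eta_k\Big\|^2
\le\sum_j\Big\|\sum_kx_kw_jw^*\eta_k\Big\|^2
=\|D^{1/2}w^*\eta\|^2\le\|D^{1/2}\eta\|^2.
\]
The row $(v_i^*)_i$ is a contraction, so for $\xi\in H^n$ it follows that
\[
\Big\|\sum_kx_kd\,\xi_k\Big\|^2
=\Big\|\sum_iv_i^*\sum_kx_kww^*v_i\xi_k\Big\|^2
\le\sum_i\|D^{1/2}v_i\xi\|^2=\|D^{1/2}\xi\|^2.
\]
Every positive matrix is a sum of matrices of the form $(x_k^*x_l)$. We conclude that
\begin{equation}\label{eq:localPP}
d^2X\le\cE_{E_0}(X)\quad\text{for all positive }X\in M_n(\hA(E_0)).
\end{equation}

Choose $\lambda>0$ and a nonzero spectral projection $f$ of $d$ with $d^2\ge\lambda f$. For a two-interval $G$, consider the negative parts of the self-adjoint matrices $\cE_{G'}(X)-\lambda X$, where $X$ runs over all positive matrices over $\hA(G')=\cA(G)'$. Their common annihilator in $\cA(G)$ is a weakly closed two-sided ideal. Let $e(G)$ be its unit. By \eqref{eq:compatible}, the central projections $e(G)$ form a covariant increasing family. By \eqref{eq:localPP}, $e(F_0)\ge f\ne0$. Lemma~\ref{lem:central}(c) now shows that $e(G)=1$ for all $G$, which is the assertion.
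\end{proof}

\begin{theorem}\label{thm:decfinite}
An irreducible conformal net that admits a decoupling is finite.
\end{theorem}

\begin{proof}
Let $N=\cA(E)$ and $M=\hA(E)$. Propositions~\ref{prop:family} and~\ref{prop:PP} provide an expectation $\cE:M\to N$ such that $\cE-\lambda\,\id$ is completely positive. In particular $\cE$ is faithful. We recall why this makes ${}_NL^2M_M$ dualizable, whatever the centers of $N$ and $M$ are.

Associated to $\cE$ is an $N$-bilinear isometry $V:L^2N\to L^2M$ such that $V^*xV=\cE(x)$, and such that $MVL^2N$ spans a dense subspace. The vectors $xV\boxtimes\eta$, with $x\in M$ and $\eta\in L^2M$, span a dense subspace of $L^2M\boxtimes_NL^2M$, and
\[
\Big\|\sum_kx_kV\boxtimes\eta_k\Big\|^2
=\sum_{k,l}\langle\eta_k,\cE(x_k^*x_l)\eta_l\rangle
\ge\lambda\Big\|\sum_kx_k\eta_k\Big\|^2.
\]
So $m(xV\boxtimes\eta):=x\eta$ defines a bounded $M$-bilinear map $L^2M\boxtimes_NL^2M\to L^2M$. The two zigzag composites of $V$ and $m$ are $\eta\mapsto m(V\boxtimes\eta)=\eta$ and $xV\zeta\mapsto m(xV\boxtimes V\zeta)=xV\zeta$. Thus ${}_NL^2M_M$ is dualizable.

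The bimodule ${}_MH_{\cA(E')^\op}$ is invertible, because $M=\cA(E')'$. Hence the fusion ${}_NH_{\cA(E')^\op}$ of these two bimodules is dualizable. By Lemma~\ref{lem:central}(b), this says that $\cA$ is finite.
\end{proof}

\begin{theorem}\label{thm:main}
If the evaluation defect of a conformal net $\cA$ has an adjoint, then every irreducible summand of $\cA$ is finite. If moreover the unit sector $S$ is dualizable, then $\cA$ has finitely many irreducible summands and is finite.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:decoupling} and Theorem~\ref{thm:decfinite}.

Let $z_n$ be the minimal projections of $Z$. They belong to both $\cA(Y)$ and $\cA(I)$, so they are central in the image of $P$ in $\bfB(\cR)$. Lift them to orthogonal central projections of $P$. These act on $S$ as orthogonal $P$-linear projections $e_n$. By \eqref{eq:zigzag}, $e_nS\boxtimes_P\cR\cong z_nH_0(\Sigma)$, so $e_n\ne0$.

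Suppose that ${}_\CC S_P$ has a dual $S^\vee$, with coevaluation vector $\zeta\in S\boxtimes_PS^\vee$ and evaluation $\epsilon:S^\vee\otimes S\to L^2P$. Then $e_n\xi=(1\boxtimes\epsilon)((e_n\boxtimes1)\zeta\otimes\xi)$ for all $\xi\in S$. Hence $1\le\|\epsilon\|\,\|(e_n\boxtimes1)\zeta\|$. Squaring and summing over $n$, we see that there are at most $\|\epsilon\|^2\|\zeta\|^2$ summands. A finite direct sum of dualizable bimodules is dualizable, so $\cA$ is finite.
\end{proof}

\subsection{Finite factorial nets are strongly additive}

In this subsection, $\cA$ is a factorial net of finite index $\mu$. We use the following standard properties of the minimal index of a subfactor $N\subset M$~\cite{Kosaki,Longo,KL,BDHindex}. It is multiplicative in towers, and it is unchanged by passing to commutants or by tensoring with a factor. If it is finite, then there is an expectation $\cE:M\to N$ of finite index, the algebra $N'\cap M$ is finite-dimensional, and the function $k\mapsto[kMk:Nk]^{1/2}$ on the projections of $N'\cap M$ is additive and vanishes only at $0$. We also use that, for factors, the split property provides a type I factor between $\cA(I)$ and $\cA(K)$ whenever $I\Subset K$~\cite{DL}.

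For a union $T$ of two or three disjoint intervals, let $\cA(T)$ be the factor generated by the algebras of its components, and put $\hA(T)=\cA(T')'$. Define
\[
C(T):=\cA(T)'\cap\hA(T),\qquad d_T(k):=[k\hA(T)k:\cA(T)k]^{1/2},
\]
for projections $k\in C(T)$. Neither changes when $T$ is replaced by $T'$. The next lemma is a local version of the computation of multi-interval indices in~\cite{KLM}.

\begin{lemma}\label{lem:hexagon}
Let $T$ have three components, and let $E$ be a two-interval whose boundary is obtained from that of $T$ by omitting two consecutive points. Then $d_T(k)=\mu^{1/2}d_E(k)$ for every projection $k\in C(E)\subset C(T)$. In particular $d_T(1)<\infty$.
\end{lemma}

\begin{proof}
Passing to complements if necessary, we may assume that $T=K_1\cup K_2\cup K_3$ and $E=L\cup K_3$, where $L=K_1\cup G\cup K_2$ and $G$ is the gap between $K_1$ and $K_2$. Consider the tower
\[
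\cA(T)\ \subset\ \cA(G)'\cap\cA(E)\ \subset\ \cA(G)'\cap\hA(E)=\hA(T).
\]
The first inclusion is $\cA(K_1\cup K_2)\subset\hA(K_1\cup K_2)$, tensored with $\cA(K_3)$. It has index $\mu$, and is unchanged by multiplication with $k\ne0$.

Choose a type I factor $W$ with $\cA(G)\subset W\subset\cA(L)$. The inclusion $\cA(E)k\subset k\hA(E)k$ is the tensor product of $W$ with a subfactor $N_0\subset M_0$. The second inclusion of the tower, cut down by $k$, is the tensor product of the factor $\cA(G)'\cap W$ with the same $N_0\subset M_0$. Its index is therefore $d_E(k)^2$.
\end{proof}

\begin{theorem}\label{thm:SA}
A factorial conformal net of finite index is strongly additive.
\end{theorem}

\begin{proof}
Fix $t\in S^1$. For an interval $I=[a,b]$ not containing $t$, put
\[
B(I):=\big(\cA([b,t])\vee\cA([t,a])\big)'\ \supset\ \cA(I).
\]
By Haag duality, we must show that $B(I)=\cA(I)$.

For $s\in(t,a)$, choose a diffeomorphism $g_s$ supported in $(b,a)$ that agrees near $t$ with the rotation taking $t$ to $s$. Define
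\[
\delta_s(x):=\alpha_{g_s}(x)-x,\qquad x\in B(I).
\]
Two choices of $g_s$ differ by a diffeomorphism supported in $(b,t)\cup(t,a)$, which fixes $B(I)$ pointwise. So $\delta_s$ is well defined. It preserves adjoints and is $\cA(I)$-bilinear, and its values commute with $\cA([b,t])$, $\cA([t,s])$, and $\cA([s,a])$. Let $k_s(I)$ be the projection onto the common kernel of these values. Then $k_s(I)\in C(I\cup[t,s])$. We will show that $k_s(I)=1$.

\emph{Step 1: $k_s(I)\ne0$.}
Pick an interval $Y\Subset[t,a]$. The algebra $B(I)$ lies in $\cA(Y)'\cap\hA(I\cup Y)$. As $\cA(Y)$ is a factor, a finite-index expectation $\hA(I\cup Y)\to\cA(I)\bt\cA(Y)$ restricts to a finite-index expectation $\cE:B(I)\to\cA(I)$. The center of $B(I)$ lies in $C(I\cup Y)$, so it is finite-dimensional. There is therefore a finite Pimsner--Popa basis~\cite{PP,BaDH}: elements $m_i\in B(I)$ with $x=\sum_i\cE(xm_i^*)m_i$ for all $x\in B(I)$. Put
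\[
q_s:=\sum_i\delta_s(m_i)^*\delta_s(m_i).
\]
Its kernel projection is $k_s(I)$. For $n\in\cA(I)$ and $n_{ij}=\cE(m_inm_j^*)$, we have $m_in=\sum_jn_{ij}m_j$ and $nm_j^*=\sum_im_i^*n_{ij}$. Hence
\[
q_sn=\sum_{i,j}\delta_s(m_i^*)\,n_{ij}\,\delta_s(m_j)=nq_s.
\]
So $q_s$ belongs to the finite-dimensional algebra $C(I\cup[t,s])$.

The operators $q_s$, for $s\in(t,a)$, are all unitarily conjugate. Indeed, if $h$ is supported in $(t,a)$ and is a rotation near $s$, then $\alpha_h\circ\delta_s=\delta_{h(s)}$. As $s\to t$, we may take $g_s\to\id$. Since $B(I)\subset\cA([t,b])$, continuity of the net gives $\alpha_{g_s}(x)\to x$ weakly for all $x\in B(I)$. Applying this to $m_i$ and $m_i^*m_i$ shows that $q_s\to0$ weakly. The positive operators $q_s$ thus cannot be invertible. They have finite spectrum, so their kernels are nonzero.

\emph{Step 2: $k_s(I)$ does not depend on $I$.}
Fix $s$, and let $I$ range over the intervals disjoint from $[t,s]$. The family $k_s(I)$ is covariant under the diffeomorphisms supported away from $[t,s]$. So the number $d_{I\cup[t,s]}(k_s(I))$ is independent of $I$. If $I\subset J$, then $B(I)\subset B(J)$, and so $k_s(J)\le k_s(I)$.

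Suppose that $I\subsetneq J$ share an endpoint. Add a point in the interior of $J\setminus I$ to the five points of $\partial I\cup\partial J\cup\{t,s\}$, and let $T$ be a union of three disjoint intervals with this boundary. Lemma~\ref{lem:hexagon} applies to both $I\cup[t,s]$ and $J\cup[t,s]$. It gives $d_T(k_s(I))=d_T(k_s(J))$, and hence $k_s(I)=k_s(J)$. Any two intervals disjoint from $[t,s]$ are joined by a chain of such inclusions.

\emph{Step 3: conclusion.}
By Step 2, $k_s(I)$ commutes with $\cA(J)$ for all $J$ disjoint from $[t,s]$, and thus with $\cA([s,t])$. It also commutes with $\cA([t,s])$. It is therefore a nonzero central projection of the factor $\cA([t,s])$, so it equals $1$. This means that $\alpha_{g_s}(x)=x$ for all $x\in B(I)$. In particular $B(I)$ commutes with $\cA([b,s])$, as well as with $\cA([t,a])$. These two intervals overlap, so $B(I)\subset\cA([b,a])'=\cA(I)$.
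\end{proof}

\begin{remark}\label{rem:example}
There are finite irreducible nets that are not strongly additive. Let $\cF(I)$ be the symmetric Fock space over the square-integrable half-densities on $I$. Let $\cA(I)$ be the algebra of operators on $\cF(I)$ that preserve the parity of the particle number, with orientation reversal acting by transposition. The axioms follow from the factorization $\cF(I\cup J)=\cF(I)\otimes\cF(J)$ for adjacent intervals, and from second quantization of diffeomorphisms. The vacuum sector is the even part of $\cF(S^1)$, which is irreducible. Sorting by the parities in $I_1,\dots,I_4$ decomposes it into eight invertible bimodules between type I factors, so the net is finite. However, the parity operator of $[0,1]$ is central in $\cA([0,1])\vee\cA([1,2])$ and not in $\cA([0,2])$.
\end{remark}

\subsection{The classification}

We now invoke~\cite[Cor 2.19]{BDH5}: a finite direct sum of strongly additive factorial nets of finite index is fully dualizable.

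\begin{theorem}\label{thm:class}
For a factorial conformal net, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item it is fully dualizable;
\item it is $2$-dualizable;
\item its evaluation defect has an adjoint;
\item it admits a decoupling;
\item it has finite index;
\item it has finite index and is strongly additive.
\end{enumerate}
A countable direct sum $\cA=\bigoplus_n\cA_n$ of factorial nets is $2$-dualizable if and only if every $\cA_n$ satisfies these conditions. It is fully dualizable if and only if, in addition, the sum is finite.
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold by definition. The next three are Proposition~\ref{prop:decoupling}, Theorem~\ref{thm:decfinite}, and Theorem~\ref{thm:SA}. The quoted result gives $(6)\Rightarrow(1)$, and also the full dualizability of finite sums. The necessity of the conditions on $\bigoplus_n\cA_n$ is Theorem~\ref{thm:main}.

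It remains to show that $\cA$ is $2$-dualizable when every $\cA_n$ satisfies (6). Let $r_n$ be the evaluation defect of $\cA_n$, with adjoint $r_n^\vee$, counit $R_n$, and unit $S_n$. On genuinely bicolored intervals $r=\bigoplus_nr_n$, and $\cA\otimes\cA^\op$ acts through its summand $\bigoplus_n\cA_n\otimes\cA_n^\op$. Define $r^\vee=\bigoplus_nr_n^\vee$ in the same way. Then
\[
r\circledast r^\vee=\bigoplus_{m,n}r_m\circledast r_n^\vee
\qquad\text{and}\qquad
r^\vee\circledast r=\bigoplus_nr_n^\vee\circledast r_n.
\]
Take $R=\bigoplus_nR_n$, supported on the summands with $m=n$, and $S=\bigoplus_nS_n$. Connes fusion over a direct sum of algebras is computed summand by summand. So each zigzag composite for $(R,S)$ is the direct sum of the corresponding composites for the $(R_n,S_n)$, and is unitarily isomorphic to the identity sector. The same construction applies to the opposite adjunction and to the coevaluation defect.
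\end{proof}

\end{document}
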